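\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\setZ}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Conj}{Conjecture}
\newtheorem{Prob}[Th]{Problem}

\begin{document}

\title{Signed primes as a sumset: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proof of Ruzsa's theorem that the prime-tuple hypothesis makes the signed primes
other than $\pm2,\pm3$ a sumset with unique representation.
\end{abstract}

\maketitle

\section{Introduction}

Ostmann conjectured that no set differing from the positive primes in finitely many elements is of
the form $A+B$, where $A,B$ are sets of nonnegative integers with at least two elements each.
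For bounds on hypothetical summands see Elsholtz and Harper \cite{EH} and Leonetti \cite{Le};
a proof of the conjecture was recently announced in \cite{OA}.

Ruzsa \cite{Ru} found that primes of both signs behave differently. Put
\[ R=\{\pm p:\ p \text{ prime},\ p>3\}. \]

\begin{Th}[Ruzsa]\label{sum}
If the prime-tuple hypothesis holds, then $R=A+B$ with infinite sets $A,B\subset\setZ$ for which
the sums $a+b$ $(a\in A,\ b\in B)$ are all distinct.
\end{Th}

This follows from the next, more precise form on replacing $B$ by $-B$.

\begin{Th}[Ruzsa; difference form]\label{diff}
If the prime-tuple hypothesis holds, then $R=A-B$ with infinite sets $A,B$ of positive integers for
which the differences $a-b$ $(a\in A,\ b\in B)$ are all distinct.
\end{Th}

We give a simpler proof. The original one partitions the residues modulo each large prime at random.
To have room for this, it represents the primes in order of size, brings in the modulus $p$ when
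$\pm p$ is reached, and invokes the prime number theorem; moduli below a certain threshold are
handled by a second mechanism. Here there is no random choice, no estimate for the number of primes
and no prescribed order. The induction carries one condition, the same for every modulus at every step.

Several ingredients are taken from \cite{Ru}: adjoining two elements at a time with prescribed
residues, the initial sets $\{1,11\}$ and $\{6\}$, the residues used modulo $2$, $3$ and $5$, and
reserving two classes for $\pm p$. Ruzsa makes this reservation for the moduli below his threshold,
by means of a four-element set which is an instance of what we shall call a frame. Our contribution
is to isolate the property that makes this example work, a uniquely represented difference, and to
observe that it can be arranged for all moduli. (Unique differences modulo $p$ are an old subject,
see Straus \cite{St}, but we need no result about them.)

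\section{The prime-tuple hypothesis}

The hypothesis is the following conjecture of Dickson \cite{Di}.

\begin{Conj}[Prime-tuple hypothesis]
Consider finitely many forms $a_ik+b_i$ with integer coefficients, $a_i>0$. Suppose that for each
prime $p$ some integer $k$ makes none of them divisible by $p$. Then they are simultaneously prime
for infinitely many positive integers $k$.
\end{Conj}

It will enter only through this consequence.

\begin{Cor}
Let $H\subset\setZ$ be finite and $N\geq |H|$. For each prime $p\leq N$ let $x_p$ be a residue class
modulo $p$ containing no element of $H$. Then there are arbitrarily large integers $x$, lying in all
the classes $x_p$, such that $x-h$ is prime for every $h\in H$.
\end{Cor}

Indeed, let $q$ be the product of the primes $p\le N$, take an integer $t$ lying in all the classes
$x_p$, and consider the forms $qk+t-h$, $h\in H$. A prime $p\leq N$ divides none of their values.
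For a prime $p>N$ each form excludes one class of $k$ modulo $p$, and there are fewer than $p$ forms.
So the hypothesis applies, and we put $x=qk+t$.

\section{The plan}

Given finite sets $A,B$, call the elements of $R\setminus(A-B)$ \emph{missing}. To represent a
missing $r$ we adjoin a large number $x$ to $A$ and $x-r$ to $B$. By the Corollary, the other new
differences can be made prime provided that, modulo each prime $p$, we can keep $x$ away from $B$
and $x-r$ away from $A$. The task is to ensure that this remains possible forever.

Enclose the residues of $A$ in a set $U\subset\setZ_p$ in which some difference $c'-c$ occurs only
once. If $p\nmid r$, then $c-r$ and $c'-r$ cannot both lie in $U$. So one of the two classes $c,c'$
will do for $x$, as long as $B$ avoids them. Moreover, $x$ then falls inside $U$ and $x-r$ outside,
so the same $U,c,c'$ can be used again. For the two remaining values $r=\pm p$ we keep two unused
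elements in $U$.

\section{Sets of residues with a unique difference}

We write $A_p$ for the image of a set $A\subset\setZ$ in $\setZ_p=\setZ/p\setZ$.

\begin{Def}
Let $A,B\subset\setZ$ be finite and let $p$ be a prime. Consider a set $U\subset\setZ_p$ with two
marked elements $c,c'$, its \emph{anchors} (they may coincide). Call the elements of
$U\setminus(A_p\cup B_p\cup\{c,c'\})$ \emph{spare}. We say that $U$ is a \emph{frame} for $A,B$
modulo $p$ if

(F1) the only solution of $u'-u=c'-c$ with $u,u'\in U$ is $u=c$, $u'=c'$;

(F2) $A_p\subset U$ and $c,c'\notin B_p$;

(F3) there are at least as many spare elements as missing multiples of $p$.
\end{Def}

Only $p$ and $-p$ can be missing multiples of $p$, so two spare elements are always enough.

\begin{Lemma}
(a) Nonempty finite sets $A,B\subset\setZ$ have a frame modulo every prime $p>(|A|+|B|+2)^2$.

(b) The sets $A=\{1,11\}$, $B=\{6\}$ have a frame modulo every prime.
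\end{Lemma}

\begin{proof}
(a): Put $m=|A|+|B|+2$, so that $p>m^2\geq 4m$. Let $W$ consist of $A_p\cup B_p$ and two further
residues. As $|W|\leq m$, we can choose in $\setZ_p$ first
\[ d\notin W-W, \qquad\text{and then}\qquad c\notin W+\{-2d,-d,0,d\}. \]
Let $c'=c+d$ and $U=W\cup\{c,c'\}$. Since $d\neq0$, we may arrange $\setZ_p$ in the cycle
$0,d,2d,\ldots$ No two elements of $W$ are neighbours on this cycle, and $c,c'$ are the middle two of
four consecutive places free of $W$. Hence $c,c'$ are the only neighbours in $U$, which is (F1).
Condition (F2) holds because $c,c'\notin W$, and the two further residues are spare.

(b): Here $A-B=\{5,-5\}$, so no multiple of $2$, $3$ or $5$ is missing. For these moduli we need only
(F1) and (F2), which are seen from the table.
\[
\begin{array}{c|c|c|c|c}
 p & A_p & B_p & U & c,\ c' \\ \hline
 2 & \{1\} & \{0\} & \{1\} & 1,\ 1\\
 3 & \{1,2\} & \{0\} & \{1,2\} & 1,\ 2\\
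 5 & \{1\} & \{1\} & \{0,1,2\} & 0,\ 2
\end{array}
\]
For $p\geq7$ take $U=\{1,11,31,51\}$, $c=1$, $c'=11$. The seven numbers $1,11,21,\ldots,61$ are
distinct modulo $p$, so $U$ meets $U+10=\{11,21,41,61\}$ only in $11$. This is (F1). None of
$-5,5,25,45$ is divisible by $p$, so $6\notin U$. Thus (F2) holds, and $31$, $51$ are spare.
\end{proof}

\section{The construction}

Call a pair $A,B$ of nonempty finite sets of positive integers \emph{good} if the differences $a-b$
are distinct elements of $R$ and there is a frame for $A,B$ modulo every prime. By part (b) of the
Lemma, the pair $\{1,11\}$, $\{6\}$ is good.

We claim that \emph{if $A,B$ is good and $r$ is missing, then there are arbitrarily large $x$ for which
\[ A'=A\cup\{x\},\qquad B'=B\cup\{x-r\} \]
is a good pair.}

Put $N=(|A|+|B|+4)^2$. For each prime $p\leq N$ take a frame $U$ modulo $p$ and select $x_p\in U$ as
follows:

--- if $p\nmid r$, let $x_p$ be an anchor with $x_p-r\notin U$, which exists by (F1);

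--- if $p\mid r$, let $x_p$ be a spare element, which exists by (F3).

In both cases $x_p\notin B_p$ and $x_p-r\notin A_p$: in the first by (F2), in the second because
$x_p-r=x_p$ is spare. So the Corollary applies to $H=B\cup(A+r)$, and we take a large $x$ supplied by it.

First we check the differences. The new ones are $r$, which was missing, the positive primes $x-b$
$(b\in B)$, and the negative primes $-(x-a-r)$ $(a\in A)$. Once $x$ is large, those of the last two
kinds exceed $r$ and all the old differences in absolute value. So all the differences are distinct
elements of $R$. Also $x$ and $x-r$ are positive.

Next we check the frames. For $p>N$ the pair $A',B'$ has one by part (a) of the Lemma. For $p\leq N$
the old frame still serves. Condition (F1) does not involve the pair. Condition (F2) persists, since
$x_p\in U$, while $x_p-r$ is outside $U$ or spare, hence not an anchor. As to (F3), if $p\nmid r$,
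then no spare element is lost; if $p\mid r$, then one is lost, but the multiple $r$ of $p$ is no
longer missing. The claim is proved.

Now list $R$ in any order. Starting from $\{1,11\}$, $\{6\}$, apply the claim repeatedly, always to
the first missing number and with $x$ so large that both sets grow. There is always a missing number,
as $R$ is infinite. The unions of the two increasing chains are infinite sets of positive integers,
and every element of $R$ is one of their differences. These differences lie in $R$ and are distinct,
because this is so at each finite stage. Theorem \ref{diff} follows, and with it Theorem \ref{sum}. \qed

\section{Remarks}

If we keep the old frames as above, then the frame modulo a given prime $p$ is eventually constant.
It comes from the Lemma, so it has fewer than $\sqrt p+2$ elements. Hence in Theorem \ref{diff} one
may also require that $A$ occupy fewer than $\sqrt p+2$ residue classes modulo every prime $p$.

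In the absence of congruence obstacles no frames are needed. Bienvenu \cite{Bi} uses the step
$x$, $x-r$ to decompose any symmetric set of integers that contains infinitely many translates of
every finite set.

Theorem \ref{sum} is an exact decomposition; that the positive primes \emph{contain} the sum of two
infinite sets was deduced from the hypothesis by Granville \cite{Gr}. Ruzsa \cite{Ru} asked for an
unconditional proof of this, and to our knowledge none is known. Tao and Ziegler \cite{TZ} obtained,
unconditionally, increasing sequences with $a_i+b_j$ prime whenever $i<j$.

Our argument gives no upper bound for the elements it selects.

\begin{Prob}
Does a suitably uniform version of the prime-tuple hypothesis yield Theorem \ref{diff} with sets whose
$n$th elements are bounded by a polynomial in $n$?
\end{Prob}

\end{document}
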